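\documentclass[a4paper,11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{a4wide,amssymb,amsmath,amsthm,enumitem}
\usepackage[colorlinks=true]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{definition}
\newtheorem{Definition}{Definition}[section]
\newtheorem{Remark}[Definition]{Remark}
\theoremstyle{plain}
\newtheorem{Theorem}[Definition]{Theorem}
\newtheorem{Proposition}[Definition]{Proposition}
\newtheorem{Lemma}[Definition]{Lemma}
\setlist[enumerate,1]{label=(\roman*),leftmargin=2.5em}

\newcommand{\R}{\mathbb R}
\newcommand{\cM}{\mathcal M}
\newcommand{\cR}{\mathcal R}
\newcommand{\sg}{\mathsf g}
\newcommand{\sd}{\mathsf d}
\newcommand{\step}[2]{\medskip\noindent\textbf{STEP #1: #2.}}
\DeclareMathOperator{\Riem}{Riem}
\DeclareMathOperator{\dis}{dis}

\title{Almost-splitting of spacetimes via hinge comparison}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
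\maketitle

\begin{abstract}
We give a short, self-contained proof of the almost-splitting theorem of
Gigli--Graf--McCann--Ohanyan--Woolgar--Zanardini for globally hyperbolic
spacetimes with a lower bound on timelike sectional curvature. Hinge comparison
shows that the spatial distance predicted by the Pythagorean formula almost
satisfies the triangle inequality, and a supremum turns it into the metric of
the spatial factor. No gradient flows are needed. The proof gives an explicit
dimension-free error and a compact factor. It also applies to curves which are
only almost maximizing, answering a question of the same authors.
\end{abstract}

\tableofcontents

\section{Introduction}

Splitting theorems say that nonnegative curvature and a complete maximizing
timelike geodesic can coexist only in a product spacetime. For globally
hyperbolic spacetimes and timelike sectional curvature, this was proved by
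Beem--Ehrlich--Markvorsen--Galloway \cite{BEMG}, using the Toponogov theorem of
Harris \cite{Harris}. The versions for timelike Ricci curvature are due to
Eschenburg \cite{Eschenburg}, Galloway \cite{Galloway} and Newman
\cite{Newman}; see also the elliptic proof in \cite{BGMOS}.
Beran--Ohanyan--Rott--Solis \cite{BORS} carried the sectional curvature version
over to Lorentzian length spaces.

The Riemannian splitting theorem is stable under perturbation of its
hypotheses, by the work of Cheeger--Colding \cite{CC}. The first Lorentzian
result of this kind was obtained recently by
Gigli--Graf--McCann--Ohanyan--Woolgar--Zanardini \cite{GGMOWZ}, with closeness
measured in the Lorentzian Gromov--Hausdorff distance of Minguzzi--Suhr
\cite{MS}. Our aim is a simple proof of their theorem, in the following form.

\begin{Theorem}[Almost-splitting with an explicit error]\label{T:main}
There is a universal constant $C$ with the following property. Let
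$0<R\le L$ and $\delta\ge0$. Suppose that the timelike sectional curvature of a
globally hyperbolic spacetime $(\cM,\sg)$ is at least $-\delta$, and that
$\Upsilon:[-L,L]\to\cM$ is a future directed, unit speed, maximizing timelike
geodesic. Then some compact pointed metric space $(X,\sd,x_0)$ satisfies
\begin{equation}\label{E:main}
\sd_{LGH}\big(J^{\cM}(\Upsilon_{-R},\Upsilon_R),\,
J^{\R\times X}((-R,x_0),(R,x_0))\big)
\le CR\max\big\{R/L,\,R\sqrt\delta\big\}^{1/4}.
\end{equation}
\end{Theorem}

The main theorem of \cite{GGMOWZ} is this statement without compactness of
$X$, and with an unspecified right-hand side $\Psi(\delta,L\,|\,R)$ that tends
to zero with $(\delta,L^{-1})$.

To our knowledge, the proof in \cite{GGMOWZ} is the only one so far. It builds
approximate time translations from the gradient flows of causally convex
functions, whose theory is due to Braun--Gigli--McCann--Vincini--Zanardini (see
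\cite[Sec.~2.3]{GGMOWZ}). It then establishes expansion estimates for these
flows, controls their reparametrizations, proves almost linearity and almost
Pythagoras formulas along them, metrizes a level set by flow times, and shows
that these times are almost symmetric.

We do not construct time translations. Let $t$ be an approximate Busemann
function of $\Upsilon$, let $\tau$ be the symmetrized time separation, and put
\[
\rho(x,y):=\sqrt{(t(x)-t(y))^2-\tau(x,y)^2}.
\]
In a product, $\rho(x,y)$ is the spatial distance whenever $x$ and $y$ are
causally related. Our main observation is that
\[
\rho(x,y)\le\rho(x,z)+\rho(z,y)+\text{a small error}
\]
as soon as $z$ is causally related to both $x$ and $y$. Hinge comparison
reduces this to the Euclidean triangle inequality in a spacelike hyperplane of
$T_z\cM$. The metric of the factor is then essentially
$\sup_z|\rho(x,z)-\rho(y,z)|$, with $z$ ranging over a region to the future of
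the diamond.

\begin{Remark}[On the origin of the ingredients]
Playing the convexity of the distances from the two ends of $\Upsilon$ against
each other, as in Lemma \ref{L:Busemann}, is an idea taken from \cite{GGMOWZ}.
Part (i) of that lemma is their Busemann sum estimate, with essentially their
argument, and part (ii) is akin to an endpoint estimate in their proof of the
almost Pythagoras formula. The exit point argument in Subsection \ref{S:proof}
also has a counterpart there. For points on two complete lines, $\rho$ is the
quantity in the $c$-criterion for parallelism of \cite{BORS}. The supremum is
the classical Fr\'echet--Kuratowski device, which was applied to time
separations in \cite{Noldus,MS}. None of these works is used as a black box.
\end{Remark}

Section \ref{S:prelim} contains the definitions and the hinge comparison
theorem. The latter is known, but we include a proof so that the article rests
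on textbook facts alone. Theorem \ref{T:main} is proved in Section
\ref{S:split}, and Section \ref{S:outlook} lists some questions. Appendix
\ref{S:app} extends the theorem to almost maximizing curves, a problem raised
in \cite[Sec.~4]{GGMOWZ}.

\subsection{Notation \& conventions}

We follow the conventions of \cite{GGMOWZ}. Metrics are smooth of signature
$(+,-,\dots,-)$, and
$\Riem(V,W)=[\nabla_V,\nabla_W]-\nabla_{[V,W]}$. The causal and chronological
relations are $\le$ and $\ll$, with diamonds $J(x,y)$ and $I(x,y)$. We call
$x,y$ \emph{causally related} if $x\le y$ or $y\le x$; this includes $x=y$. The
time separation $\ell(x,y)$ equals $-\infty$ unless $x\le y$. We write
$a_+:=\max\{a,0\}$ and
\[
\tau(x,y):=\max\{\ell_+(x,y),\ell_+(y,x)\}.
\]

We use the following standard facts about globally hyperbolic spacetimes
\cite{BEE,ONeill}. Causal diamonds are compact, $\ell_+$ is finite and
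continuous, and $\ell(x,z)\ge\ell(x,y)+\ell(y,z)$. If $\tau(z,x)>0$, there is a
future or past directed unit speed geodesic of length $\tau(z,x)$ from $z$ to
$x$. We call any such geodesic a \emph{maximizer}, and its initial velocity a
\emph{direction from $z$ to $x$}.

Given a unit timelike vector $u$, we decompose vectors as
$V=\sg(u,V)u+V^\perp$. On $u^\perp$, the form $-\sg$ defines a Euclidean norm
$|\cdot|$, and $\sg(V,V)=\sg(u,V)^2-|V^\perp|^2$.

The symbol $O(r^k)$ stands for a quantity whose absolute value is at most a
universal constant times $r^k$. In particular, the constant depends neither on
the spacetime nor on its dimension.

\section{Preliminary material}\label{S:prelim}

\subsection{Timelike sectional curvature bounds and hinge comparison}

The timelike sectional curvature of $(\cM,\sg)$ is \emph{at least $k$} if
\[
\frac{\sg(\Riem(w,v)v,w)}{\sg(v,v)\sg(w,w)-\sg(v,w)^2}\ge k
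\]
whenever $v,w$ span a timelike plane. This hypothesis enters only through the
next theorem, which goes back to Harris \cite{Harris}; see \cite{BKR,BKOR} for
modern accounts. The proof is the usual Hessian comparison argument, with
support functions in the manner of Calabi \cite{Calabi}.

\begin{Theorem}[Hinge comparison]\label{T:hinge}
Let $(\cM,\sg)$ be globally hyperbolic with timelike sectional curvature at
least $-1$. Suppose $a:=\tau(z,x)>0$ and $b:=\tau(z,y)>0$, and let $\xi,\zeta$
be directions from $z$ to $x,y$, respectively. Then
\begin{equation}\label{E:hinge}
\cosh\tau(x,y)\ge\cosh a\cosh b-\sinh a\sinh b\;\sg(\xi,\zeta).
\end{equation}
\end{Theorem}

\begin{proof}
By symmetry we may assume $b\le a$. For $s\in[0,b]$ put
$\gamma_s:=\exp_z(s\zeta)$ and
\[
f(s):=\cosh\tau(x,\gamma_s),\qquad
\bar f(s):=\cosh a\cosh s-\sinh a\sinh s\;\sg(\xi,\zeta).
\]
We must show $f(b)\ge\bar f(b)$. Let $s_0\in(0,b]$ be maximal such that $f>1$
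on $[0,s_0)$.

\step{1}{Support functions}
Fix $s_*\in[0,s_0)$ and a maximizer $\sigma:[0,A]\to\cM$ from $x$ to
$\gamma_{s_*}$. Write $\gamma'_{s_*}=c\,\sigma'_A+E_A$, where $E$ is parallel
along $\sigma$ and orthogonal to it, so that $\sg(E,E)=1-c^2\le0$. Set
$\varphi(v):=\sinh v/\sinh A$ and $Y_v:=(cv/A)\sigma'_v+\varphi(v)E_v$. For $s$
near $s_*$, the curve $v\mapsto\exp_{\sigma_v}((s-s_*)Y_v)$ is timelike and
joins $x$ to $\gamma_s$. Its length $\lambda(s)$ is smooth in $s$ and at most
$\tau(x,\gamma_s)$. Since the transversal curves are geodesics, the variation
formulas \cite[Ch.~10]{ONeill} give $\lambda'(s_*)=c$ and
\begin{align*}
\lambda''(s_*)
&=\int_0^A\Big((\varphi')^2\sg(E,E)
-\varphi^2\sg(\Riem(E,\sigma')\sigma',E)\Big)\,dv\\
&\ge(1-c^2)\int_0^A\big((\varphi')^2+\varphi^2\big)\,dv=(1-c^2)\coth A.
\end{align*}
Thus $h:=\cosh\lambda$ touches $f$ from below at $s_*$, with
$h'(s_*)=c\sinh A$ and $h''(s_*)\ge h(s_*)$. For $s_*=0$ we choose $\sigma$
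with $\sigma'_A=-\xi$, so that $h'(0)=-\sinh a\;\sg(\xi,\zeta)$.

\step{2}{Convexity}
In the variable $\theta=\tanh s$ we have
$\frac{d^2}{d\theta^2}(h/\cosh s)=(h''-h)\cosh^3s$. So at each point of
$[0,\tanh s_0)$, the continuous function $f/\cosh s$ is touched from below by a
smooth function of $\theta$ whose second derivative there is nonnegative. It is
therefore convex: after adding $\varepsilon\theta^2$ with $\varepsilon>0$ and
any affine function, it has no interior local maximum. Hence it lies above the
tangent line of its support function at $0$, which is $\bar f/\cosh s$. This
proves $f\ge\bar f$ on $[0,s_0]$, and we are done if $s_0=b$.

If $s_0<b$, then $\bar f(s_0)\le f(s_0)=1$. This forces $\sg(\xi,\zeta)>0$, so
$\sg(\xi,\zeta)\ge1$ by the reverse Cauchy--Schwarz inequality. Then
$\bar f'(s)\le\sinh(s-a)\le0$ on $[0,b]$, and $\bar f(b)\le1\le f(b)$.
\end{proof}

\subsection{Lorentzian products and Lorentzian Gromov--Hausdorff distance}

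\begin{Definition}[Lorentzian products]
For a metric space $(X,\sd)$, the time separation on $\R\times X$ is
$\ell((s,y),(s',y')):=\sqrt{(s'-s)^2-\sd(y,y')^2}$ if $s'-s\ge\sd(y,y')$, and
$-\infty$ otherwise. Accordingly,
\[
J^{\R\times X}((-R,x_0),(R,x_0))=\{(s,y):|s|+\sd(x_0,y)\le R\}.
\]
\end{Definition}

\begin{Definition}[Lorentzian Gromov--Hausdorff distance \cite{MS}]
Let $D,P$ be sets with bounded time separations. A \emph{correspondence} is a
set $\cR\subseteq D\times P$ that projects onto both factors. Its
\emph{distortion} is
\[
\dis(\cR):=\sup\{|\ell_+(x,x')-\ell_+(y,y')|:(x,y),(x',y')\in\cR\},
\]
and $\sd_{LGH}(D,P)$ is the infimum of $\dis(\cR)$ over all correspondences.
\end{Definition}

\section{The Lorentzian almost-splitting theorem}\label{S:split}

\subsection{Reduction to one parameter}\label{S:setup}

Put $r:=\max\{R/L,R\sqrt\delta\}$. On both diamonds in \eqref{E:main},
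$\ell_+$ takes values in $[0,2R]$, so their distance is at most $2R$ for any
$X$. By enlarging $C$, we may therefore assume that $r$ is smaller than any
given universal constant.

Replace $\sg$ by $(r/R)^2\sg$, which multiplies lengths by $r/R$ and curvatures
by $(R/r)^2$. After reparametrizing and restricting $\Upsilon$, we are in the
case
\[
\delta=1,\qquad L=1,\qquad R=r,
\]
and we have to bound the left-hand side of \eqref{E:main} by $O(r^{5/4})$.

Let $p:=\Upsilon_{-1}$ and $q:=\Upsilon_1$. On $J(p,q)$ define
\[
F:=\ell(p,\cdot),\qquad G:=\ell(\cdot,q),\qquad t:=1-G.
\]
Then $t(\Upsilon_s)=F(\Upsilon_s)-1=s$. The reverse triangle inequality gives
$F-1\le t$, and $t(y)-t(x)\ge\ell(x,y)$ for $x\le y$. Hence
\[
\rho(x,y):=\sqrt{(t(x)-t(y))^2-\tau(x,y)^2}
\]
is well defined, symmetric and continuous on $J(p,q)^2$, and
\begin{equation}\label{E:rho}
\rho(x,y)\le|t(x)-t(y)|,\quad\text{with equality if and only if }\tau(x,y)=0.
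\end{equation}
We work with the diamond $D$ and its open neighbourhood $U$ given by
\[
D:=J(\Upsilon_{-r},\Upsilon_r),\qquad
U:=\{x\in I(\Upsilon_{-2r},q):t(x)<5r\}.
\]
We have $|t|\le r$ on $D$ and $-2r<F-1\le t<5r$ on $U$. In particular,
\begin{equation}\label{E:size}
F,G=1+O(r)\ \text{ and }\ t=O(r)\ \text{ on }U,\qquad
\tau,\rho=O(r)\ \text{ on }U^2.
\end{equation}

\subsection{Busemann estimates and an almost triangle inequality}

We first show that differences of $t$ can be read off in a single tangent
space.

\begin{Lemma}[Busemann estimates]\label{L:Busemann}
\begin{enumerate}
\item[]
\item On $U$ we have $t=F-1+O(r^2)$, that is, $F+G=2+O(r^2)$.
\item Let $x,z\in U$ with $a:=\tau(z,x)>0$, and let $\xi,u$ be directions from
$z$ to $x,q$, respectively. Then $V:=(\sinh a)\,\xi$ satisfies
\[
\sg(u,V)=t(x)-t(z)+O(r^2).
\]
\end{enumerate}
\end{Lemma}

\begin{proof}
Take $x,z,u,V$ as in (ii), and let $-w$ be a direction from $z$ to $p$. Apply
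\eqref{E:hinge} with vertex $z$ to the pairs $x,p$ and $x,q$. Since
$\cosh a\ge1$,
\begin{align*}
\cosh F(x)&\ge\cosh F(z)+\sinh F(z)\,\sg(w,V),\\
\cosh G(x)&\ge\cosh G(z)-\sinh G(z)\,\sg(u,V).
\end{align*}
By \eqref{E:size} and Taylor's formula for $\cosh$, these imply
\begin{equation}\label{E:onesided}
\sg(w,V)\le F(x)-F(z)+O(r^2),\qquad
\sg(u,V)\ge t(x)-t(z)+O(r^2).
\end{equation}

(i) Given $x\in U$, take $z=\Upsilon_s\ll x$ with $s$ slightly larger than
$-2r$. We may choose $u=w=\Upsilon'_s$. As $t(z)=F(z)-1$, the two bounds in
\eqref{E:onesided} give $t(x)\le F(x)-1+O(r^2)$. We already know that
$t\ge F-1$.

(ii) Now let $z$ be arbitrary again. By \eqref{E:hinge} for the pair $p,q$,
\[
\cosh\ell(p,q)\ge\cosh(F(z)+G(z))+\sinh F(z)\sinh G(z)\,(\sg(u,w)-1).
\]
Since $\ell(p,q)=2$ and $\sg(u,w)\ge1$, part (i) at the point $z$ gives
$\sg(u,w)=1+O(r^2)$. Decomposing with respect to $u$, we get $|w^\perp|=O(r)$.
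Also $|V^\perp|\le|\sg(u,V)|$, because $V$ is timelike. Therefore
\[
\sg(w,V)=\sg(u,w)\,\sg(u,V)+\sg(w^\perp,V^\perp)=(1+O(r))\,\sg(u,V).
\]
Dividing the first bound in \eqref{E:onesided} by the positive factor $1+O(r)$
and using \eqref{E:size}, we find
\begin{equation}\label{E:upper}
\sg(u,V)\le F(x)-F(z)+O(r^2).
\end{equation}
By (i), the right-hand side is $t(x)-t(z)+O(r^2)$. The matching lower bound is
in \eqref{E:onesided}.
\end{proof}

\begin{Proposition}[Almost triangle inequality]\label{P:triangle}
There is a universal constant $C_1>0$ such that, with $\eta:=C_1r^{3/2}$,
\begin{equation}\label{E:triangle}
\rho(x,y)\le\rho(x,z)+\rho(z,y)+\eta
\end{equation}
whenever $x,y,z\in U$ and the vertex $z$ is causally related to both $x$ and
$y$.
\end{Proposition}

\begin{proof}
Since $U$ is open and $\rho$ is continuous, we may move $x$ and $y$ slightly
and assume that $a:=\tau(z,x)$ and $b:=\tau(z,y)$ are positive. Let
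$\xi,\zeta,u$ be directions from $z$ to $x,y,q$. Put $V:=(\sinh a)\,\xi$ and
$W:=(\sinh b)\,\zeta$, and decompose with respect to $u$. By Lemma
\ref{L:Busemann}(ii) and \eqref{E:size},
\[
|V^\perp|^2=\sg(u,V)^2-\sinh^2a=\rho(x,z)^2+O(r^3),
\]
and likewise $|W^\perp|^2=\rho(z,y)^2+O(r^3)$. Inequality \eqref{E:hinge} can
be rewritten as
\[
2\cosh\tau(x,y)-2\ge\sg(V-W,V-W)-(\cosh a-\cosh b)^2.
\]
Using \eqref{E:size} and Lemma \ref{L:Busemann}(ii) again, we obtain
\[
\tau(x,y)^2\ge\sg(V-W,V-W)+O(r^4)
=(t(x)-t(y))^2-|V^\perp-W^\perp|^2+O(r^3).
\]
Thus $\rho(x,y)^2\le(|V^\perp|+|W^\perp|)^2+O(r^3)$, and the claim follows on
taking square roots.
\end{proof}

\subsection{Metrization of the diamond}

Let $Z:=U\cap J^+(\Upsilon_r)$. Every point of $Z$ lies in the causal future of
every point of $D$. Define
\[
\sd(x,y):=\sup_{z\in Z}|\rho(x,z)-\rho(y,z)|,\qquad x,y\in D.
\]
This is a pseudometric. It is continuous on $D^2$, because $\rho$ is uniformly
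continuous on the compact set $J(p,q)^2$.

\begin{Proposition}[Comparison of $\sd$ with $\rho$]\label{P:metric}
Let $x,y\in D$. Then
\begin{enumerate}
\item $\sd(x,y)\le\rho(x,y)+\eta$ if $x$ and $y$ are causally related;
\item $\rho(x,y)\le\sd(x,y)+\eta$ in all cases.
\end{enumerate}
\end{Proposition}

\begin{proof}
(i) For $z\in Z$, the points $x,y,z$ are pairwise causally related. Applying
\eqref{E:triangle} once with vertex $x$ and once with vertex $y$ gives
$|\rho(x,z)-\rho(y,z)|\le\rho(x,y)+\eta$.

(ii) Along a maximizer from $y$ to $q$, the function $t$ increases at unit
rate. Let $z$ be the point on it with $t(z)=4r$. Then $z\in U$ and
$\rho(y,z)=0$. For small $r$, inequality \eqref{E:triangle} with vertex $y$
gives
\begin{equation}\label{E:above}
\rho(\Upsilon_r,z)\le\rho(\Upsilon_r,y)+\eta\le2r+\eta<t(z)-t(\Upsilon_r).
\end{equation}
By \eqref{E:rho} and the monotonicity of $t$, this means $\Upsilon_r\ll z$, so
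$z\in Z$. Now \eqref{E:triangle} with vertex $z$, together with $\rho(y,z)=0$,
gives
\[
\rho(x,y)\le\rho(x,z)+\eta=|\rho(x,z)-\rho(y,z)|+\eta\le\sd(x,y)+\eta.\qedhere
\]
\end{proof}

\subsection{Proof of the main result}\label{S:proof}

Let $(X,\sd)$ be the metric space obtained from $D$ by identifying points at
distance zero. It is compact, being a continuous image of $D$. We denote a
point of $D$ and its class by the same letter, and set $x_0:=\Upsilon_0$. We
first compare $D$ with the slightly larger product diamond
\[
P:=\{(s,y)\in\R\times X:|s|+\sd(x_0,y)\le r'\},\qquad r':=r+2\eta,
\]
by means of the map $x\mapsto(t(x),x)$.

\step{1}{The map takes $D$ into $P$}
We have $\rho(x_0,\Upsilon_{\pm r})=0$. For $x\in D$, Proposition
\ref{P:metric}(i) and \eqref{E:rho} thus give
\begin{equation}\label{E:tips}
\sd(x_0,\Upsilon_{\pm r})\le\eta,\qquad
\sd(x,\Upsilon_{\pm r})\le r\mp t(x)+\eta.
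\end{equation}
Adding these for each choice of sign yields $|t(x)|+\sd(x_0,x)\le r'$.

\step{2}{The map is almost onto}
We claim that for each $(s,y)\in P$ there is $x\in D$ with
\begin{equation}\label{E:close}
|t(x)-s|+\sd(x,y)\le C_2r^{3/2},
\end{equation}
where $C_2$ is universal. If $s\ge t(y)$, follow a maximizer from $y$ to $q$
and read the upper signs below. Otherwise, follow a maximizer from $y$ to $p$
and read the lower signs. Let $x$ be the last point of this maximizer in the
closed set $D\cap\{\pm t\le\pm s\}$, which contains $y$.

Then $\tau(x,y)$ equals $|G(x)-G(y)|$ in the first case and $|F(x)-F(y)|$ in
the second. By Lemma \ref{L:Busemann}(i), it is $|t(x)-t(y)|+O(r^2)$ in both.
So $\rho(x,y)=O(r^{3/2})$, and $\sd(x,y)=O(r^{3/2})$ by Proposition
\ref{P:metric}(i).

If $t(x)=s$, the claim follows. If not, then $\tau(x,\Upsilon_{\pm r})=0$,
since otherwise the maximizer would stay in $D\cap\{\pm t\le\pm s\}$ a little
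beyond $x$. By \eqref{E:rho}, Proposition \ref{P:metric}(ii) and
\eqref{E:tips},
\[
r\mp t(x)=\rho(x,\Upsilon_{\pm r})\le\sd(x,y)+\sd(y,x_0)+2\eta
\le r\mp s+O(r^{3/2}).
\]
Hence $0\le\pm(s-t(x))\le O(r^{3/2})$, which proves \eqref{E:close}.

\step{3}{The distortion is small}
Let $\cR\subseteq D\times P$ consist of all pairs $(x,(s,y))$ satisfying
\eqref{E:close}. By Steps 1 and 2, it is a correspondence. Put
$\Lambda(\alpha,\beta):=((\alpha_+)^2-\beta^2)_+$, so that
$\ell_+((s,y),(s',y'))^2=\Lambda(s'-s,\sd(y,y'))$ in the product. For
$x,x'\in D$ and $\alpha:=t(x')-t(x)$, we have
\begin{equation}\label{E:pyth}
\ell_+(x,x')^2=\Lambda(\alpha,\sd(x,x'))+O(r^{5/2}).
\end{equation}
Indeed, there are three cases, the last two of which use Proposition
\ref{P:metric}.
\begin{itemize}
\item If $\alpha\le0$, then $\ell_+(x,x')$ and $\Lambda(\alpha,\sd(x,x'))$ both
vanish.
\item If $x\ll x'$, then $\ell_+(x,x')^2=\alpha^2-\rho(x,x')^2$ and
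$|\rho(x,x')-\sd(x,x')|\le\eta$.
\item Otherwise $\tau(x,x')=0$ and $0<\alpha=\rho(x,x')\le\sd(x,x')+\eta$, so
$\Lambda(\alpha,\sd(x,x'))\le2\alpha\eta$.
\end{itemize}
On arguments of size $O(r)$, the function $\Lambda$ has Lipschitz constant
$O(r)$. So for $(x,(s,y))$ and $(x',(s',y'))$ in $\cR$, \eqref{E:close} and
\eqref{E:pyth} give
\[
\ell_+(x,x')^2=\ell_+((s,y),(s',y'))^2+O(r^{5/2}).
\]
Since $|A-B|^2\le|A^2-B^2|$ for $A,B\ge0$, we conclude that
$\dis(\cR)=O(r^{5/4})$.

Finally, let $\kappa:=r/r'$. The map $(s,y)\mapsto(\kappa s,y)$ is a bijection
from $P$ onto the diamond $J((-r,x_0),(r,x_0))$ in the product over
$(X,\kappa\sd)$. It multiplies $\ell_+$ by $\kappa$, so it changes $\ell_+$ by
at most $2r'(1-\kappa)=O(r^{3/2})$. Composing $\cR$ with this bijection proves
Theorem \ref{T:main}, with the factor $(X,\kappa\sd,x_0)$. \qed

\section{Outlook}\label{S:outlook}

The exponent $1/4$ comes from taking two square roots, one in Proposition
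\ref{P:triangle} and one in Step 3 above. We do not claim that it is optimal,
and it would be interesting to find the best exponent.

Beyond Theorem \ref{T:hinge}, we have used only basic causality theory and
linear algebra in one tangent space at a time. This suggests looking for a
version of the argument in Lorentzian length spaces, where hinge comparison is
available \cite{BKR}. On the other hand, Theorem \ref{T:main} is false under
timelike Ricci bounds alone, by the Schwarzschild example in
\cite[App.~A]{GGMOWZ}.

\appendix
\section{Almost maximizing curves}\label{S:app}

The following extension is not needed for Theorem \ref{T:main}.

\begin{Theorem}[Almost-splitting along almost maximizers]
In Theorem \ref{T:main}, assume only that $\Upsilon:[-L,L]\to\cM$ is a future
directed unit speed timelike curve with
$\ell(\Upsilon_{-L},\Upsilon_L)\le2L+\varepsilon$, where
$0\le\varepsilon\le R$. Then the conclusion holds with right-hand side
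$CR\,r^{1/4}$, where $C$ is universal and
$r:=\max\{R/L,R\sqrt\delta,\varepsilon/R\}$.
\end{Theorem}

\begin{proof}
The reverse triangle inequality gives
$0\le\ell(\Upsilon_s,\Upsilon_{s'})-(s'-s)\le\varepsilon$ for $s\le s'$. In
particular, the distance in question is at most $3R$, and we may assume that
$r$ is small. The rescaling in Subsection \ref{S:setup} turns $\varepsilon$
into $\varepsilon r/R\le r^2$. With the notation introduced there,
\begin{equation}\label{E:almost}
\ell(p,q)=2+O(r^2),\qquad t(\Upsilon_s)=s+O(r^2),\qquad
F(\Upsilon_s)-1=s+O(r^2).
\end{equation}
Consequently $F-1\le t+O(r^2)$ on $J(p,q)$, and \eqref{E:rho}, \eqref{E:size}
and $D\subseteq U$ remain true. We go through the remaining uses of $\Upsilon$.

In Lemma \ref{L:Busemann}, \eqref{E:onesided} is unaffected. The derivation of
\eqref{E:upper} needs only that $\ell(p,q)$ and $F(z)+G(z)$ are both
$2+O(r^2)$. By \eqref{E:almost}, this holds for $z=\Upsilon_s\in U$. For such
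$z\ll x$, combining \eqref{E:upper} with the second bound in
\eqref{E:onesided} proves (i). Part (ii) and Proposition \ref{P:triangle}
follow as before. In Proposition \ref{P:metric}, the term $2r$ in
\eqref{E:above} becomes $2r+O(r^2)$, while $t(z)-t(\Upsilon_r)=3r+O(r^2)$, so
the strict inequality persists.

In Subsection \ref{S:proof}, the curve enters only through
$t(\Upsilon_{\pm r})=\pm r$ and $\rho(x_0,\Upsilon_{\pm r})=0$. These now hold
up to $O(r^2)$ and $O(r^{3/2})$, respectively. Step 1 therefore holds with
$r':=r+C_3r^{3/2}$ for a universal $C_3$. In Steps 2 and 3, the new errors are
absorbed by the terms $O(r^{3/2})$ already present.
\end{proof}

\end{document}
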